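\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathrm{M}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the comparison theorem for $K$-rings of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
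Euler characteristics of line bundles on a matroid can be computed on a union of
products of linear spaces. This theorem of Eur and Larson underlies their
$K$-theoretic positivity results for matroids. We prove it from the definition of
the Euler characteristic, using one lemma about chains of flats and a count of
monomials. The same lemma gives the non-augmented version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a finite set $E$, let $\Delta_S\subset\RR^E$ be the convex hull
of the origin and the standard basis vectors indexed by $S$. A formula of Postnikov
\cite[Theorem 11.3]{Pos09} implies that, for nonnegative integers $k_1,\dots,k_m$,
\[
\big|(k_1\Delta_{S_1}+\dots+k_m\Delta_{S_m})\cap\ZZ^E\big|=\sum_{\bb}\bk^{(\bb)},
\qquad\text{where }\ \bk^{(\bb)}=\prod_{i=1}^m\frac{k_i(k_i+1)\cdots(k_i+b_i-1)}{b_i!}.
\]
The sum is over the $\bb\in\ZZ_{\ge0}^m$ that satisfy Hall's condition
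$\sum_{i\in I}b_i\le|\bigcup_{i\in I}S_i|$ for all $I\subseteq[m]=\{1,\dots,m\}$.
Both sides are Euler characteristics of line bundles, the left on a toric variety
and the right on a union of products of linear spaces.

Eur and Larson \cite{EL23} showed that this equality of Euler characteristics is the
Boolean case of a theorem about all matroids. Here we give a short proof of their
theorem.

\smallskip
Let $\M$ be a matroid on $E$. Its \emph{augmented $K$-ring} $K(\M)$, introduced in
\cite{LLPP}, comes with a line bundle class $[\cL_S]$ for each $S\subseteq E$ and an
Euler characteristic map $\chi(\M,-)\colon K(\M)\to\ZZ$. We recall the definitions in
Section~\ref{ssec:K}. Subsets $S_1,\dots,S_m\subseteq E$ determine two more objects.
\begin{itemize}
\item The \emph{restriction polymatroid} $\P$ is given by the submodular function
$\rk_\P(I)=\rk_\M(\bigcup_{i\in I}S_i)$ on subsets of $[m]$. Writing
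$\bb(I)=\sum_{i\in I}b_i$, its independence and base polytopes are
\begin{align*}
I(\P)&=\{\bb\in\RR^m_{\ge0}:\bb(I)\le\rk_\P(I)\text{ for all }I\subseteq[m]\},\\
B(\P)&=\{\bb\in I(\P):\bb([m])=\rk_\P([m])\}.
\end{align*}
\item Fix a field $\Bbbk$ and integers $a_i\ge\rk_\P(\{i\})$, and let
$z_{i,0},\dots,z_{i,a_i}$ be coordinates on $\PP^{a_i}$. For an integer vector $\bb$
with $0\le b_i\le a_i$, the equations $z_{i,j}=0$ for $j>b_i$ cut out a subvariety
$Y_\bb\simeq\PP^{b_1}\times\dots\times\PP^{b_m}$ of
$\PP^{a_1}\times\dots\times\PP^{a_m}$. Let $Y_\P$ be the reduced union of the $Y_\bb$
over $\bb\in B(\P)\cap\ZZ^m$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{EL23}}]\label{thm:main}
Let $\M$ be a matroid on $E$, and let $\P$ be its restriction polymatroid to subsets
$S_1,\dots,S_m$. Then, for every $(k_1,\dots,k_m)\in\ZZ^m$,
\[
\chi(\M,\cL_{S_1}^{\otimes k_1}\otimes\dots\otimes\cL_{S_m}^{\otimes k_m})
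=\chi(Y_\P,\cO(k_1,\dots,k_m)).
\]
\end{theorem}

The proof in \cite{EL23} begins with a formula for the left-hand side
\cite[Corollary 7.5]{LLPP}, which allows $\M$ to be replaced by the multisymmetric
lift of $\P$. Both sides are then shown to be valuative, the right one by means of
\cite{Knu09}, and \cite{DF10} reduces the theorem to realizable polymatroids. That
case uses rationality of singularities \cite{BF22} and Brion's degeneration of
multiplicity-free varieties \cite{Bri03}.

A shorter route can be assembled from the literature. The right-hand side can be found
by counting monomials, as Eur, Fink, and Larson observed when $\P$ is a matroid
\cite[Proposition 2.4]{EFL25}, and the answer matches \cite[Corollary 7.5]{LLPP}. See
\cite[Section 1]{Sha26} for the history of this Hilbert polynomial. The difficulty
then lies in the \emph{Hall--Rado formula} for intersection numbers, from which
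\cite[Corollary 7.5]{LLPP} is derived. That formula was proved by polyhedral methods
in \cite[Theorem 1.3]{EL24}, and Larson gave an elementary proof in \cite{Lar24}. His
proof starts from a second presentation of the Chow ring, established in
\cite[Appendix A]{LLPP}. It straightens monomials in that presentation, and then checks
the formula against three families of relations by a case analysis. The non-augmented
formula is due to Backman, Eur, and Simpson \cite[Theorem 5.2.4]{BES}. Dastidar and
Ross \cite{DR22} reproved it with a calculus of psi classes that relates the Chow ring
of $\M$ to the Chow rings of its minors.

\smallskip
We keep the count of monomials, and we prove the Hall--Rado formula from the defining
relations of the Chow ring. The formula says that certain products have degree $1$ and
that the others vanish. Both assertions follow from one bound on the length of a chain
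of flats (Lemma~\ref{lem:chain}), applied after expanding a single factor. The argument
needs no second presentation, no straightening law, no maps between Chow rings, and no
realizability. The only results about Chow rings and $K$-rings that we quote are those
needed to define $\chi(\M,-)$.

Two ideas in this argument are borrowed. Comparing a product with a power of the class
$h_E$, by showing that the correction terms vanish, is the strategy of \cite{DR22}.
Subtracting a linear relation in order to lengthen a chain of flats is a standard
device; see \cite[Section 5]{AHK18}. What we add is to measure the chain inside an
arbitrary subset $U\subseteq E$, which lets one lemma do all of the work.

\subsection*{Organization}
In Section~\ref{sec:HR}, we define $\chi(\M,-)$ and prove the Hall--Rado formula. In
Section~\ref{sec:comparison}, we deduce Theorem~\ref{thm:main} and its non-augmented
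analogue.

\section{The Hall--Rado formula}\label{sec:HR}

Section~\ref{ssec:K} contains the definitions, and Section~\ref{ssec:chains} contains
the lemma on chains and the proof of the formula. Throughout, $\M$ is a matroid of rank
$r$ on $E$, and $\rk=\rk_\M$.

\subsection{Augmented Chow rings and $K$-rings}\label{ssec:K}

\begin{definition}[\cite{BHMPW}]
The \emph{augmented Chow ring} $A^\bullet(\M)$ is the graded commutative ring with
degree $1$ generators $x_F$, for flats $F\ne E$, and $y_e$, for $e\in E$, subject to
the relations
\[
y_e=\sum_{F\not\ni e}x_F,\qquad
y_ex_F=0\ \text{ if }e\notin F,\qquad
x_Fx_G=0\ \text{ if $F$ and $G$ are incomparable}.
\]
\end{definition}

All sums over flats run over flats other than $E$. The \emph{degree map} of
\cite{BHMPW} is the isomorphism $\deg\colon A^r(\M)\to\ZZ$ that sends
$x_{F_0}\cdots x_{F_{r-1}}$ to $1$ for every chain of flats
$F_0\subsetneq\dots\subsetneq F_{r-1}\subsetneq E$. We extend it by zero to the other
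degrees. For $S\subseteq E$, set
\[
h_S=\sum_{F\not\supseteq S}x_F,\qquad\text{so that }h_{\{e\}}=y_e.
\]

The ring $K(\M)$ is the Grothendieck ring of the toric variety of the augmented Bergman
fan of $\M$. Its Euler characteristic map is defined in \cite[Section 1.5]{LLPP} by
$\chi(\M,\xi)=\deg\big(\zeta(\xi)/(1-h_E)\big)$, where
$\zeta\colon K(\M)\to A^\bullet(\M)$ is the ring isomorphism with
$\zeta([\cL_S])=(1-h_S)^{-1}$ \cite[Theorem 1.8]{LLPP}. Thus, by definition,
\begin{equation}\label{eq:def}
\chi(\M,\cL_{S_1}^{\otimes k_1}\otimes\dots\otimes\cL_{S_m}^{\otimes k_m})
=\deg\left(\frac{(1-h_{S_1})^{-k_1}\cdots(1-h_{S_m})^{-k_m}}{1-h_E}\right).
\end{equation}
These references take $\M$ to be loopless. We allow loops: they lie in every flat, so
deleting them changes none of the objects above. If $\rk(S)=0$, then $h_S=0$ and
$\cL_S$ is trivial.

\subsection{Chains of flats}\label{ssec:chains}

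\begin{definition}
A sequence $(T_1,\dots,T_n)$ of subsets of $E$ is \emph{Hall--Rado} if every
$U\subseteq E$ contains at most $\rk(U)$ of its terms, counted with repetition.
\end{definition}

We prove the Hall--Rado formula in the form in which it appears in
\cite[Theorem 7.2]{LLPP}.

\begin{proposition}\label{prop:HR}
For any subsets $T_1,\dots,T_n$ of $E$,
\[
\deg\left(\frac{h_{T_1}\cdots h_{T_n}}{1-h_E}\right)=
\begin{cases}
1&\text{if $(T_1,\dots,T_n)$ is Hall--Rado},\\
0&\text{otherwise}.
\end{cases}
\]
\end{proposition}

Both cases will come from the following lemma.

\begin{lemma}\label{lem:chain}
Let $T_1,\dots,T_n\subseteq U\subseteq E$, and let $F$ be a flat that does not contain
$U$. If at least $\rk(U)-\rk(F\cap U)$ of the $T_i$ are not contained in $F$, then
$x_Fh_{T_1}\cdots h_{T_n}=0$.
\end{lemma}

\begin{proof}
Dropping factors, we may assume that no $T_i$ is contained in $F$. We claim that, for
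$0\le p\le n$, the product $x_Fh_{T_1}\cdots h_{T_p}$ is a sum of monomials
$x_{F_0}\cdots x_{F_p}$ with $F_0=F$ and
\begin{equation}\label{eq:chain}
F_0\cap U\subsetneq F_1\cap U\subsetneq\dots\subsetneq F_p\cap U\subsetneq U.
\end{equation}
This suffices. The sets in \eqref{eq:chain} are flats of $\M|_U$, so their ranks
strictly increase. Hence $p<\rk(U)-\rk(F\cap U)$ whenever such a chain exists, and the
sum is empty for $p=n$.

The claim holds for $p=0$. For the inductive step, multiply one such monomial by $h_T$,
where $T=T_{p+1}$, and put $F_{p+1}=E$. As $T\not\subseteq F_0$, there is an index $j$
with $T\not\subseteq F_j$ and $T\subseteq F_{j+1}$. Choose $e\in T\setminus F_j$.
Because $y_ex_{F_j}=0$, we may replace $h_T$ by
\[
h_T-y_e=\sum_{G\ni e,\ G\not\supseteq T}x_G.
\]
A flat $G$ in this sum contributes only if it is comparable with both $F_j$ and
$F_{j+1}$. It contains an element of $T$ that $F_j$ misses, and it misses an element of
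$T$ that $F_{j+1}$ contains. Since $T\subseteq U$, we get
$F_j\cap U\subsetneq G\cap U\subsetneq F_{j+1}\cap U$, which proves the claim for $p+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HR}]
Suppose first that the sequence is not Hall--Rado. We show that
$h_{T_1}\cdots h_{T_n}=0$, so we may pass to a minimal subsequence that is not
Hall--Rado. Then all terms lie in a set $U$ with $\rk(U)\le n-1$, and
$(T_1,\dots,T_{n-1})$ is Hall--Rado. Expand the last factor:
\[
h_{T_1}\cdots h_{T_{n-1}}h_{T_n}
=\sum_{F\not\supseteq T_n}x_Fh_{T_1}\cdots h_{T_{n-1}}.
\]
No $F$ in this sum contains $U$. Each contains at most $\rk(F\cap U)$ of
$T_1,\dots,T_{n-1}$, so it fails to contain at least $\rk(U)-\rk(F\cap U)$ of them.
Every summand vanishes by Lemma~\ref{lem:chain}.

Now suppose that the sequence is Hall--Rado, so $n\le r$. The number to be computed is
$\deg(h_{T_1}\cdots h_{T_n}h_E^{r-n})$. Appending $r-n$ copies of $E$ keeps the sequence
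Hall--Rado, so we may assume that $n=r$. The case $r=0$ is trivial. For $r>0$, expand
\begin{equation}\label{eq:swap}
h_{T_1}\cdots h_{T_{n-1}}(h_E-h_{T_n})
=\sum_{F\supseteq T_n}x_Fh_{T_1}\cdots h_{T_{n-1}}.
\end{equation}
Each $F$ in this sum fails to contain at least $r-\rk(F)$ of the $T_i$, and $T_n$ is not
one of those. Every summand vanishes by Lemma~\ref{lem:chain} with $U=E$. So replacing
$T_n$, or by symmetry any term, by $E$ does not change the product. The new sequence is
again Hall--Rado, and repeating this gives $h_{T_1}\cdots h_{T_r}=h_E^r$.

It remains to find the degree for one Hall--Rado sequence of length $r$. Take
$(\{e_1\},\dots,\{e_r\})$ for a basis $e_1,\dots,e_r$ of $\M$. Let $F_j$ be the closure
of $\{e_1,\dots,e_j\}$, and let
$\mu_j=y_{e_1}\cdots y_{e_j}x_{F_j}\cdots x_{F_{r-1}}$ for $0\le j\le r$. For $j\ge1$,
substitute $y_{e_j}=\sum_{G\not\ni e_j}x_G$ in $\mu_j$. The other factors kill $x_G$
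unless $F_{j-1}\subseteq G\subsetneq F_j$, that is, unless $G=F_{j-1}$. Hence
$\mu_j=\mu_{j-1}$, and $\deg(y_{e_1}\cdots y_{e_r})=\deg(\mu_0)=1$.
\end{proof}

\begin{remark}
For realizable $\M$, Lemma~\ref{lem:chain} reflects a dimension count. The class $x_F$
is that of a boundary divisor of the augmented wonderful variety. On this divisor, the
classes $h_T$ with $T\subseteq U$ and $T\not\subseteq F$ are pulled back from the
wonderful variety of the minor $(\M|_U)/(F\cap U)$, whose dimension is
$\rk(U)-\rk(F\cap U)-1$.
\end{remark}

\section{The comparison theorem}\label{sec:comparison}

We count monomials and prove Theorem~\ref{thm:main} in Section~\ref{ssec:proof}.
Section~\ref{ssec:nonaug}, which is not needed for that proof, treats the non-augmented
case.

\subsection{Unions of linear spaces and the proof of Theorem~\ref{thm:main}}
\label{ssec:proof}

Order $\ZZ^m$ coordinatewise. The next proposition extends the count in
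\cite[Proposition 2.4]{EFL25} from projective lines to projective spaces.

\begin{proposition}\label{prop:count}
Let $D$ be a downward closed subset of $\prod_i\{0,\dots,a_i\}$, and let $Y_D$ be the
reduced union of the $Y_\bb$ over $\bb\in D$. Then
\[
\chi(Y_D,\cO(\bk))=\sum_{\bb\in D}\bk^{(\bb)}\qquad\text{for all }\bk\in\ZZ^m.
\]
\end{proposition}

\begin{proof}
In the $\ZZ^m$-graded ring $R=\Bbbk[z_{i,j}]$, the subscheme $Y_D$ is defined by the
monomial ideal $J=\bigcap_{\bc\in D}(z_{i,j}:j>c_i)$. As for any multihomogeneous ideal,
$\chi(Y_D,\cO(\bk))$ is a polynomial in $\bk$ that equals $\dim(R/J)_\bk$ once all $k_i$
are large. (This holds for shifts of $R$, and hence for $R/J$ by taking a finite free
resolution.) So it is enough to count the monomials of degree $\bk$ outside $J$ when all
$k_i$ are positive.

Say that a monomial of degree $\bk$ has \emph{type} $\bb$ if, for each $i$, the largest
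$j$ such that $z_{i,j}$ divides it is $b_i$. Such a monomial lies outside $J$ exactly
when $\bb\le\bc$ for some $\bc\in D$, that is, when $\bb\in D$. A monomial of type $\bb$
is a product, over $i$, of $z_{i,b_i}$ and an arbitrary monomial of degree $k_i-1$ in
$z_{i,0},\dots,z_{i,b_i}$. There are $\prod_i\binom{k_i-1+b_i}{b_i}=\bk^{(\bb)}$ of
these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=I(\P)\cap\ZZ^m$. For $\bb\in\ZZ^m_{\ge0}$, the sequence in which each $S_i$ is
repeated $b_i$ times is Hall--Rado if and only if $\bb\in D$, because it suffices to
test the sets $U$ that are unions of some of the $S_i$. Expanding \eqref{eq:def} by the
binomial series and applying Propositions~\ref{prop:HR} and~\ref{prop:count}, we obtain
\[
\chi(\M,\cL_{S_1}^{\otimes k_1}\otimes\dots\otimes\cL_{S_m}^{\otimes k_m})
=\sum_{\bb\in\ZZ_{\ge0}^m}\bk^{(\bb)}
\deg\left(\frac{h_{S_1}^{b_1}\cdots h_{S_m}^{b_m}}{1-h_E}\right)
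=\sum_{\bb\in D}\bk^{(\bb)}
=\chi(Y_D,\cO(\bk)).
\]

Finally, $Y_D=Y_\P$ because every maximal element $\bb$ of $D$ lies in $B(\P)$. We
recall the proof of this standard fact. Call $I\subseteq[m]$ \emph{tight} if
$\bb(I)=\rk_\P(I)$. By maximality, each $i\in[m]$ lies in a tight set. If $I$ and $I'$
are tight, then
\[
\bb(I\cup I')=\bb(I)+\bb(I')-\bb(I\cap I')
\ge\rk_\P(I)+\rk_\P(I')-\rk_\P(I\cap I')\ge\rk_\P(I\cup I'),
\]
so $I\cup I'$ is tight. Hence $[m]$ is tight.
\end{proof}

\subsection{Non-augmented $K$-rings}\label{ssec:nonaug}

The application to $h^*$-vectors in \cite{EL23} uses a non-augmented form of
Theorem~\ref{thm:main}, which we now recover. Let $\M$ be loopless of rank $r\ge1$. Its
non-augmented Chow ring is $\underline A^\bullet(\M)=A^\bullet(\M)/(y_e:e\in E)$. The
degree map $\underline{\deg}\colon\underline A^{r-1}(\M)\to\ZZ$ is the isomorphism that
sends $x_{F_1}\cdots x_{F_{r-1}}$ to $1$ for every chain of flats
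$\emptyset\subsetneq F_1\subsetneq\dots\subsetneq F_{r-1}\subsetneq E$ \cite{BHMPW}.
Since $x_\emptyset y_e=0$ for all $e$, the map $\xi\mapsto\deg(x_\emptyset\xi)$ descends
to $\underline A^\bullet(\M)$, and evaluating on such a chain shows that it equals
$\underline{\deg}$. The Euler characteristic $\underline\chi(\M,-)$ of a product of the
line bundles $\underline\cL_S$ is defined by \eqref{eq:def} with $\underline{\deg}$ in
place of $\deg$ \cite[Section 1.5]{LLPP}.

A sequence of nonempty subsets of $E$ is \emph{dragon Hall--Rado} if every nonempty
$U\subseteq E$ contains fewer than $\rk(U)$ of its terms. For nonempty $S_1,\dots,S_m$,
let $\underline D$ be the set of $\bb\in\ZZ_{\ge0}^m$ such that repeating each $S_i$
exactly $b_i$ times gives a dragon Hall--Rado sequence. This set is downward closed. In
the language of \cite[Section 2.4]{EL23}, it consists of the independent vectors of the
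dragon-Hall--Rado polymatroid restricted to $S_1,\dots,S_m$, and $Y_{\underline D}$ is
the variety of that polymatroid.

\begin{corollary}
For every $\bk\in\ZZ^m$,
\[
\underline\chi(\M,\underline\cL_{S_1}^{\otimes k_1}\otimes\dots\otimes
\underline\cL_{S_m}^{\otimes k_m})=\chi(Y_{\underline D},\cO(\bk)).
\]
\end{corollary}

\begin{proof}
Let $T_1,\dots,T_n$ be nonempty. By the binomial series and
Proposition~\ref{prop:count}, it suffices to show that
$\deg\big(x_\emptyset h_{T_1}\cdots h_{T_n}/(1-h_E)\big)$ is $1$ if $(T_1,\dots,T_n)$ is
dragon Hall--Rado and is $0$ otherwise. The second case is Lemma~\ref{lem:chain} with
$F=\emptyset$.

In the first case, we may append copies of $E$ so that $n=r-1$. A flat $F$ in the sum
\eqref{eq:swap} is nonempty, so it contains at most $\rk(F)-1$ terms and fails to
contain at least $r-\rk(F)$. As before, Lemma~\ref{lem:chain} lets us replace the terms
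by $E$ one at a time, so $h_{T_1}\cdots h_{T_{r-1}}=h_E^{r-1}$. The lemma also gives
$x_Fh_E^{r-1}=0$ for $F\ne\emptyset$. Therefore $x_\emptyset h_E^{r-1}=h_E^r$, which has
degree $1$ by Proposition~\ref{prop:HR}.
\end{proof}

\end{document}
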